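\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\PZ}{\mathcal{P}_Z}
\newcommand{\PZp}{\mathcal{P}_Z^{\perp}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\smax}{\sigma_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{Covariates-Adjusted Mixed-Membership Estimation:\\ A Direct Convex Proof of the Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
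\maketitle

\begin{abstract}
Fan, Ge and Hou proved Frobenius and entrywise error bounds for the nuclear-norm regularized maximum likelihood estimator in a logistic network model with covariates and mixed memberships. Their proof tracks gradient descent on a nonconvex factorization, debiases the output, and matches it to the convex solution under a bridging assumption.

We give a short proof of their theorem that uses only convex programs. It combines a stability inequality for the nuclear norm penalty with the optimality condition, tested against one vector per node. The bridging assumption is not needed. The same argument gives bounds that do not involve the condition number and require no lower bound on the signal strength.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The edges of a network often reflect both hidden communities and observed attributes of the nodes. \citet{FGH}, henceforth FGH, model the two effects together. The log-odds of an edge between nodes $i$ and $j$ is
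\[
z_i^\top H^*z_j+\Gamma^*_{ij},
\]
where the $z_i$ are covariates and the low-rank matrix $\Gamma^*$ encodes the memberships. They estimate $(H^*,\Gamma^*)$ by maximum likelihood with a nuclear norm penalty. Their main theorem bounds the Frobenius error of both estimates and the entrywise error of the second. The entrywise bound is the difficult part.

To prove it, FGH write $\Gamma=XY^\top$ and run gradient descent from the truth, together with $n$ leave-one-out copies, while maintaining five coupled induction hypotheses. They then compare two Newton corrections to show that the output nearly solves the convex problem. This route shows along the way that the estimator essentially has the same rank as $\Gamma^*$, and for that it needs an additional assumption.

We show that the error bounds can be reached without recovering the rank. The paper makes three contributions.
\begin{enumerate}
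\item We prove the theorem of FGH in full (Theorem~\ref{thm:FGH}) by a direct argument. Its core is the three short lemmas of Appendix~\ref{sec:properties}. It has no factorized algorithm, induction, rotation alignment, debiasing or eigenvector perturbation. The only probabilistic tools are Hoeffding's inequality and the usual bound on the norm of a random matrix.
\item We remove hypotheses. Theorem~\ref{thm:main} uses none of the three assumptions that FGH place on the nonconvex Hessian. Its bounds do not depend on the singular values of $\Gamma^*$, and the rank may grow with $n$.
\item We deduce the membership guarantee of FGH from the error bounds alone (Theorem~\ref{thm:mem}), so it no longer needs the bridging assumption either.
\end{enumerate}

\subsection{Related work}
The closest work is FGH, whose proof is the only one of their theorem that we know. The other relevant literature falls into two groups.

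\paragraph{Convex analyses of nuclear norm estimators}
Frobenius bounds by convexity are standard \citep{NW,KLT}; see \citet{MMY} for networks with covariates. Our Lemma~\ref{lem:compare} is a variant of the subdifferential monotonicity argument of \citet{KLT}, in which the reference point may be another estimator. A gap in the spectrum of a subgradient also underlies the error bounds of \citet{ZS}, who assume strict complementarity. We cut that spectrum at $1/2$ instead, and count the eigenvalues above the cut as \citet{BRT} count the active variables of the Lasso. The bridging assumption of FGH has the form of the rank consistency condition of \citet{Bach}.

\paragraph{Entrywise and leave-one-out analyses}
Leave-one-out arguments have been applied to convex regression estimators \citep{ElK,JM}, to eigenvectors \citep{AFWZ}, and to dual certificates for noiseless matrix completion \citep{DC}. Entrywise bounds for noisy nuclear norm estimators were obtained through nonconvex iterates by \citet{CCFMY,CFMY}, whose method FGH extend. \citet{CX} and \citet{TSH} give recent row-wise guarantees for factorized estimators under general losses. We borrow from this literature the device of replacing one row and column of the data by their means. The difference is that we apply it to the nuclear norm program itself and take the decoupled subspace from its subgradient.

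\paragraph{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The Frobenius norm, nuclear norm, largest absolute entry and largest row norm are $\|\cdot\|_F$, $\|\cdot\|_*$, $\|\cdot\|_\infty$ and $\|\cdot\|_{2,\infty}$. The entrywise product is $\odot$. A symmetric matrix $\Gamma$ has positive and negative parts $\Gamma_\pm\succeq0$, with $\Gamma=\Gamma_+-\Gamma_-$ and $|\Gamma|:=\Gamma_++\Gamma_-$. For an orthogonal projection $Q$, put $Q^\perp=I-Q$. Constants $C,c$, and those implicit in $\lesssim$, $\gtrsim$ and $\asymp$, depend only on the constants in the hypotheses in force. They never depend on $n,r,\mu,\kappa$ or $\lambda$.

\section{Problem Setup}\label{sec:setup}
Let $\psi(x)=\log(1+e^x)$. The covariates $Z=[z_1,\dots,z_n]^\top\in\bbR^{n\times p}$ are fixed, and $\PZ$ is the orthogonal projection onto the column space of $Z$. We observe a symmetric adjacency matrix $A$ whose entries above the diagonal are independent, with
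\[
\mathbb P(A_{ij}=1)=\psi'(P^*_{ij}),\qquad P^*=ZH^*Z^\top+\Gamma^*.
\]
Both $H^*$ and $\Gamma^*$ are symmetric, and $\Gamma^*=\Theta^*\Pi^*W^*\Pi^{*\top}\Theta^*$ has rank $r$. Here $\Theta^*=\diag(\theta^*_1,\dots,\theta^*_n)$ has positive diagonal, and the rows $\pi_i^*$ of $\Pi^*\in\bbR^{n\times r}$ are probability vectors. This product form is used only for membership reconstruction.

\begin{assumption}\label{as:id}
$\PZ\Gamma^*=0$.
\end{assumption}

The estimator $(\hat H_c,\hat\Gamma_c)$ solves
\begin{equation}\label{eq:cv}
\begin{aligned}
\min_{H,\Gamma}\quad& f(H,\Gamma):=L(P)+\lambda\|\Gamma\|_*,\qquad L(P):=\sum_{i\ne j}\big(\psi(P_{ij})-A_{ij}P_{ij}\big),\\
\text{s.t.}\quad&P=ZHZ^\top+\Gamma,\qquad \PZ\Gamma=\Gamma\PZ=0 .
\end{aligned}
\end{equation}
We call a matrix $P$ of this form \emph{feasible}. It determines its two orthogonal summands, $ZHZ^\top=\PZ P\PZ$ and $\Gamma=\PZp P\PZp$.

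\section{Main Results}\label{sec:results}
Let $\Gamma^*=U^*\Sigma^*V^{*\top}$ be the compact singular value decomposition, with extreme singular values $\smax$ and $\smin$, and let $\kappa=\smax/\smin$.

\subsection{Assumptions}
Each assumption in this paper is one made by FGH, or a part of one.

\begin{assumption}[Scale]\label{as:scale}
$\max_i\|z_i\|^2\le c_z$ and $\|P^*\|_\infty\le c_P$ for constants $c_z,c_P$.
\end{assumption}

\begin{assumption}[Design]\label{as:design}
$Z^\top Z\succeq\sqrt{\underline c}\,nI$ for a constant $\underline c>0$.
\end{assumption}

\begin{assumption}[Incoherence]\label{as:inc}
$\|U^*\|_{2,\infty}\le\sqrt{\mu r/n}$.
\end{assumption}

Necessarily $\mu\ge1$. Assumptions \ref{as:id}--\ref{as:design} give
\begin{equation}\label{eq:basic}
\|\PZ e_i\|^2=z_i^\top(Z^\top Z)^{-1}z_i\lesssim\frac1n,\qquad p=\Tr\PZ\lesssim1,\qquad \smax\le\|\Gamma^*\|_F\le\|P^*\|_F\le c_Pn .
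\end{equation}

FGH make three more assumptions, all on the Hessian of the factorized problem. We never use two of them: the incoherence of its null space, and the bridging assumption, which comes with a margin $\epsilon\in(0,1)$. The third is needed only to put our bounds in their form. To state it, let $X^*=U^*(\Sigma^*)^{1/2}$ and $Y^*=V^*(\Sigma^*)^{1/2}$. On the Euclidean space of triples $\zeta=(\Delta_H,\Delta_X,\Delta_Y)\in\bbR^{p\times p}\times\bbR^{n\times r}\times\bbR^{n\times r}$ with $\PZ\Delta_X=\PZ\Delta_Y=0$, define
\[
J\zeta=\frac{Z\Delta_HZ^\top}{n}+\frac{\Delta_XY^{*\top}+X^*\Delta_Y^\top}{\sqrt n},\qquad
\mathcal D(\zeta)=\sum_{i\ne j}\psi''(P^*_{ij})(J\zeta)_{ij}^2 .
\]
This is the quadratic form of the matrix that FGH call $\mathcal PD^*\mathcal P$.\footnote{Their formula for $D^*$ refers to the rescaled variables $Z/\sqrt n$ and $n\Gamma^*$ of their Appendix A. If it is read without that rescaling, the proof of Proposition~\ref{prop:scale} gives $\smin\gtrsim n^2$, which contradicts \eqref{eq:basic} for large $n$.}

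\begin{assumption}\label{as:hess}
The nonzero eigenvalues of $\mathcal D$ are at least a constant $\underline c_{D^*}>0$.
\end{assumption}

\begin{proposition}\label{prop:scale}
Suppose Assumptions \ref{as:id}--\ref{as:design} and \ref{as:hess} hold and $n>2(p+r)$. Then $\smin\gtrsim n$, $\|U^*\|_{2,\infty}\lesssim n^{-1/2}$ and $r\lesssim1$.
\end{proposition}

\subsection{Estimation results}
Below, ``$n$ is sufficiently large'' means that $n$ exceeds a constant and $n>2(p+r)$. The constant in the hypothesis $\lambda\gtrsim\sqrt{n\log n}$ is arbitrary.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:id}--\ref{as:inc} hold and $n$ is sufficiently large. There is a constant $c_0>0$ such that, if
\[
\sqrt{n\log n}\lesssim\lambda\le\frac{c_0n}{\mu r^2},
\]
then with probability $1-O(n^{-10})$ the solution of \eqref{eq:cv} exists, is unique and symmetric, and satisfies
\[
\|\hat H_c-H^*\|_F\lesssim\frac{\lambda\sqrt r}{n},\qquad
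\|\hat\Gamma_c-\Gamma^*\|_F\lesssim\lambda\sqrt r,\qquad
\|\hat\Gamma_c-\Gamma^*\|_\infty\lesssim\frac{\lambda\mu r^2}{n}.
\]
\end{theorem}

The next statement contains the main theorem of FGH (their Section 3.2). Like that theorem, it places no upper bound on $\lambda$. Its lower bound on $\lambda$ is weaker than theirs, which is $\lambda\gtrsim\epsilon^{-1}(1+\mu r\smax/n)\sqrt{n\log n}$.

\begin{theorem}\label{thm:FGH}
Suppose Assumptions \ref{as:id}--\ref{as:hess} hold, $n$ is sufficiently large and $\lambda\gtrsim\sqrt{n\log n}$. With probability $1-O(n^{-10})$, problem \eqref{eq:cv} has a solution, and every solution satisfies
\begin{equation}\label{eq:clean}
\|\hat H_c-H^*\|_F\lesssim\lambda/n,\qquad\|\hat\Gamma_c-\Gamma^*\|_F\lesssim\lambda,\qquad\|\hat\Gamma_c-\Gamma^*\|_\infty\lesssim\lambda/n .
\end{equation}
In particular,
\begin{equation}\label{eq:FGH}
\begin{gathered}
\|\hat H_c-H^*\|_F\lesssim\lambda\sqrt{\frac{\mu r\kappa}{n\smin}},\qquad
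\|\hat\Gamma_c-\Gamma^*\|_F\lesssim\lambda\kappa\sqrt{\mu r},\\
\|\hat\Gamma_c-\Gamma^*\|_\infty\lesssim\mu r\kappa\left(\frac{\lambda\smax}{n^2}\sqrt{\mu r\Big(1+\frac n{\smax}\Big)}+\kappa\sqrt{\frac{\log n}{n}}\right).
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}[Growing rank and condition number]
By Proposition~\ref{prop:scale}, $r$ and $\kappa$ cannot grow while Assumption~\ref{as:hess} holds with a fixed constant. Theorem~\ref{thm:main} does let them grow. Its two Frobenius bounds always imply those in \eqref{eq:FGH}. Its entrywise bound implies the one in \eqref{eq:FGH} whenever $\smax\gtrsim n$, because $\smin\sqrt r\le c_Pn$ then gives $\kappa\gtrsim\sqrt r$.
\end{remark}

\begin{remark}[Sharpness in $\lambda$]\label{rem:lower}
In Theorem~\ref{thm:main} we also have
\[
n\|\hat\Gamma_c-\Gamma^*\|_\infty\ge\|\hat\Gamma_c-\Gamma^*\|_F\gtrsim\min\{\lambda,\smax\}.
\]
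It follows that the entrywise formula in \eqref{eq:FGH} needs a condition on the signal, such as Assumption~\ref{as:hess}. Take $n$ even, $z_i=(-1)^i$, $H^*=0$, $\Gamma^*=n^{-1/4}\mathbf 1\mathbf 1^\top$ and $\lambda=n^{3/4}$. The entrywise error has order $n^{-1/4}$, while that formula has order $n^{-3/8}$.
\end{remark}

\subsection{Membership reconstruction results}
FGH apply the Mixed-SCORE procedure of \citet{JKL} to $\hat\Gamma_c$. Let the diagonal matrix $\hat\Lambda$ hold the $r$ eigenvalues of $\hat\Gamma_c$ of largest magnitude, in decreasing order of magnitude, and let $\hat U$ hold the eigenvectors.
\begin{enumerate}
\item Form the ratios $\hat r_i=(\hat U_{i2},\dots,\hat U_{ir})^\top/\hat U_{i1}$.
\item Run a vertex hunting algorithm on them to get $\hat v_1,\dots,\hat v_r$. Let $\hat T$ have rows $(1,\hat v_\ell^\top)$.
\item Put $\hat w_i^\top=(1,\hat r_i^\top)\hat T^{-1}$. Return the probability vector with $\hat\pi_i(\ell)\propto\max\{\hat w_i(\ell),0\}\,|(\hat T\hat\Lambda\hat T^\top)_{\ell\ell}|^{1/2}$.
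\end{enumerate}
Let $r_i^*$ be the ratios computed from $\Gamma^*$, and $v_\ell^*$ their value at a pure node of community $\ell$. Vertex hunting is \emph{efficient} if, for any orthogonal alignment $O$ and up to relabeling, $\max_\ell\|O\hat v_\ell-v_\ell^*\|\le C\max_i\|O\hat r_i-r_i^*\|$.

\begin{assumption}\label{as:mem}
Every community has a pure node, and $|W^*_{\ell\ell}|=1$ for all $\ell$. With $G_\theta=r\|\theta^*\|^{-2}\Pi^{*\top}\Theta^{*2}\Pi^*$, the quantities $\theta^*_{\max}$, $\theta^*_{\max}/\theta^*_{\min}$, $\|W^*\|_\infty$, $\|G_\theta\|$ and $\|G_\theta^{-1}\|$ are at most $C$. The two eigenvalues of $W^*G_\theta$ of largest magnitude satisfy $|\lambda_2|\le(1-c)|\lambda_1|$. The right eigenvector for $\lambda_1$ has positive entries whose ratios are at most $C$.
\end{assumption}

\begin{theorem}\label{thm:mem}
Under the hypotheses of Theorem~\ref{thm:FGH}, Assumption~\ref{as:mem} and efficient vertex hunting, with probability $1-O(n^{-10})$ and up to relabeling,
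\[
\max_i\|\hat\pi_i-\pi_i^*\|_1\lesssim\lambda/n .
\]
\end{theorem}

The membership bound of FGH equals $\lambda/n$ times factors that are bounded below under their hypotheses, so it follows.

\section{Proof Strategy and Key Innovations}\label{sec:idea}
This section is an outline; the appendices contain the complete proofs. Let $E=A-\mathbb EA$, with zero diagonal. We first modify the loss outside a bounded set so that its curvature does not vanish. The final entrywise bound shows that the modification is never active. Write $\Gamma$ for the solution and $G$ for the gradient of the loss there.

\subsection{One test vector per node}
Let $q_i$ be the component of $e_i$ orthogonal to the columns of $Z$ and $U^*$. By incoherence $e_i-q_i$ is short, so the entries of $\Gamma-\Gamma^*$ are controlled by
\[
d_i=\Gamma q_i\qquad\text{and}\qquad a_i^2=q_i^\top|\Gamma|q_i .
\]
The optimality condition gives the identity $d_i^\top Gq_i=-\lambda a_i^2$. Moreover $Gq_i$ is close to $Ge_i$, which involves only the edges at node $i$. The curvature $\alpha$ of the loss along those edges then yields
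\[
\alpha\|d_i\|^2+\lambda a_i^2\le d_i^\top Ee_i+C\rho\|d_i\|,\qquad\rho:=\lambda r\sqrt{\mu/n}.
\]
The term $\lambda a_i^2$ controls any spurious eigenvectors of $\Gamma$. This is why we need not show that there are none.

\subsection{Leaving one node out of the convex program}
It remains to bound $d_i^\top Ee_i$. Solve the problem again without the noise at node $i$. Let $Q'$ project onto the columns of $Z$ and the eigenvectors of the resulting \emph{subgradient} whose eigenvalues exceed $1/2$ in magnitude. This projection has rank $O(r)$ and is independent of $Ee_i$, so $Q'Ee_i$ is small. Outside its range, each unit of nuclear norm costs at least $\lambda/2$ in the objective, so $\Gamma$ has little mass there. Together these facts give $\|d_i\|^2+\lambda a_i^2\lesssim\rho^2$, and hence an entrywise error of order $\rho^2/\lambda=\lambda\mu r^2/n$.

\appendix

\section{Preliminaries}\label{sec:prelim}
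Appendices \ref{sec:prelim}--\ref{sec:pfprop} assume the hypotheses of Theorem~\ref{thm:main} with $c_0\le1$. No constant in them depends on $c_0$. For $\rho=\lambda r\sqrt{\mu/n}$, these hypotheses give
\begin{equation}\label{eq:rho}
\sqrt{r\log n}\lesssim\rho\le\sqrt\lambda,\qquad \rho+\sqrt n=o(\lambda).
\end{equation}

\paragraph{Subgradient pairs}
Call $(P,S)$ a \emph{pair} if $P=ZHZ^\top+\Gamma$ is symmetric and feasible, $S$ is symmetric, and
\[
SZ=0,\qquad\|S\|\le1,\qquad\ip S\Gamma=\|\Gamma\|_* .
\]
The last two conditions force $Sx=\operatorname{sign}(\gamma)x$ whenever $\Gamma x=\gamma x$ with $\gamma\ne0$. The \emph{projection of the pair} is $Q=\PZ+Q_0$, where $Q_0$ projects onto the eigenvectors of $S$ with eigenvalues of magnitude above $1/2$. Then
\begin{equation}\label{eq:pair}
\Gamma S=|\Gamma|,\qquad Q^\perp P=0,\qquad\pm S\preceq I-\tfrac12Q^\perp,\qquad\|Q_0x\|\le2\|Sx\|\ \text{ for all }x.
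\end{equation}
The truth forms a pair with $S^*=U^*V^{*\top}$. Its projection is $Q^*=\PZ+U^*U^{*\top}$. We put
\begin{equation}\label{eq:uq}
u_i=Q^*e_i,\qquad q_i=e_i-u_i,\qquad\text{so that}\quad\|u_i\|\lesssim\sqrt{\mu r/n},\quad Z^\top q_i=0,\quad\Gamma^*q_i=0 .
\end{equation}

\paragraph{Surrogate objective}
Let $b=c_P+1$ and $\alpha=\psi''(b)$. Let $\tilde\psi$ agree with $\psi$ on $[-b,b]$ and satisfy $\tilde\psi''=\max\{\psi'',\alpha\}$ on $\bbR$. For a symmetric matrix $N$ with zero diagonal, define the convex function
\[
L_N(P)=\sum_{i\ne j}\Big(\tilde\psi(P_{ij})-\big(\psi'(P^*_{ij})+N_{ij}\big)P_{ij}\Big)+\frac\alpha2\sum_i\max\{|P_{ii}|-b,0\}^2 .
\]
Note that $\nabla L_E(P)=\nabla L(P)$ whenever $\|P\|_\infty\le b$.

Since $L_N$ grows quadratically, $L_N(P)+\lambda\|\Gamma\|_*$ attains its minimum over symmetric feasible $P$. Fix one minimizer for each $N$ and call it the \emph{solution for $N$}. At this solution put $G=\nabla L_N(P)$ and $S=-\lambda^{-1}\PZp G\PZp$. The optimality conditions say that $\PZ G\PZ=0$ and that $(P,S)$ is a pair. In particular,
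\begin{equation}\label{eq:kkt}
\ip G{\bar P}=-\lambda\ip S{\bar\Gamma}\qquad\text{for every feasible }\bar P=Z\bar HZ^\top+\bar\Gamma,\text{ symmetric or not.}
\end{equation}
With $\Delta=P-P^*$, we can write
\begin{equation}\label{eq:G}
G=M\odot\Delta-\tilde N,\qquad\tilde N=N+\diag(\xi),\qquad\alpha\le M_{ij}\le\tfrac14,\qquad|\xi_i|\le1 .
\end{equation}
Off the diagonal this is the mean value theorem. On the diagonal, take $M_{ii}=\alpha$ and $\xi_i=\alpha(t_i-P^*_{ii})$, where $t_i$ is the point of $[-b,b]$ nearest to $P_{ii}$. Then $|\xi_i|\le2b\alpha\le2be^{-b}\le1$.

\paragraph{The random event}
Let $E^{(i)}$ be $E$ with row and column $i$ set to zero, so $\|E^{(i)}\|\le\|E\|$. Let $Q^{(i)}$ be the projection of the solution for $E^{(i)}$. With probability $1-O(n^{-10})$,
\begin{equation}\label{eq:event}
\|E\|\lesssim\sqrt n\qquad\text{and}\qquad\|Q^{(i)}Ee_i\|^2\le6\rank(Q^{(i)})\log n\quad\text{for all }i.
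\end{equation}
For the first bound, a symmetric matrix whose entries on and above the diagonal are independent, centered and bounded by $1$ has norm at most $C\sqrt n$ with probability at least $1-4e^{-n}$ \citep[Corollary 4.4.8]{Ver}. For the second, Hoeffding's inequality gives $\mathbb P(|w^\top Ee_i|^2>6\log n)\le2n^{-12}$ for each fixed unit vector $w$. Since $Q^{(i)}$ is independent of $Ee_i$, we may apply this conditionally to an orthonormal basis of its range. A union bound over at most $n^2$ vectors gives \eqref{eq:event}. Everything that follows is deterministic.

\section{Properties of the surrogate solutions}\label{sec:properties}
The first lemma is used twice: to compare a solution with the truth, and to compare it with a leave-one-out solution.

\begin{lemma}[Stability]\label{lem:compare}
Let $(P,S)$ and $(P',S')$ be pairs, let $Q'$ be the projection of the second, and put $\delta=P-P'$. Suppose that a symmetric matrix $B$ satisfies $\|Q'^\perp BQ'^\perp\|\le\lambda/4$ and
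\begin{equation}\label{eq:mono}
\frac\alpha2\|\delta\|_F^2+\lambda\ip{S-S'}{\Gamma-\Gamma'}\le\ip B\delta .
\end{equation}
Then $\|\delta\|_F^2+\lambda\Tr(Q'^\perp|\Gamma|)\lesssim\|BQ'\|_F^2$.
\end{lemma}

For a given solution, write $d_i=\Gamma q_i$ and $a_i=\||\Gamma|^{1/2}q_i\|$.

\begin{lemma}[Arbitrary noise]\label{lem:det}
If $\|N\|\le\lambda/5$, the solution for $N$ satisfies, for every $i$,
\begin{enumerate}
\item[(a)] $\|\Delta\|_F\lesssim\lambda\sqrt r$ and $\rank Q\lesssim r$;
\item[(b)] $\alpha\|d_i\|^2+\lambda a_i^2\le d_i^\top Ne_i+C\rho\|d_i\|$;
\item[(c)] $\|Qe_i\|\lesssim(\rho+\|Ne_i\|)/\lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Leave-one-out]\label{lem:loo}
On the event \eqref{eq:event}, the solution for $E$ satisfies $\|Qe_i\|\le1/4$ and $\|d_i\|^2+\lambda a_i^2\lesssim\rho^2$ for every $i$.
\end{lemma}

\section{Proofs of Section \ref{sec:properties}}\label{sec:pfprop}

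\subsection{Proof of Lemma \ref{lem:compare}}
Let $t=\Tr(Q'^\perp|\Gamma|)$. Taking inner products of $\pm S'\preceq I-\frac12Q'^\perp$ with $\Gamma_\pm$ and adding gives $\ip{S'}\Gamma\le\|\Gamma\|_*-t/2$. Hence
\[
\ip{S-S'}{\Gamma-\Gamma'}=\big(\|\Gamma\|_*-\ip{S'}\Gamma\big)+\big(\|\Gamma'\|_*-\ip S{\Gamma'}\big)\ge t/2 .
\]
Since $Q'^\perp P'=0$ and $Q'^\perp Z=0$, we have $\delta=\delta Q'+Q'\delta Q'^\perp+Q'^\perp\Gamma Q'^\perp$. Using $\pm Q'^\perp BQ'^\perp\preceq\frac\lambda4Q'^\perp$ on the last term, we get
\[
\ip B\delta\le2\|BQ'\|_F\|\delta\|_F+\lambda t/4 .
\]
Thus \eqref{eq:mono} gives $\frac\alpha2\|\delta\|_F^2+\frac\lambda4t\le2\|BQ'\|_F\|\delta\|_F$. This bounds first $\|\delta\|_F$ and then $t$. \qed

\subsection{Proof of Lemma \ref{lem:det}}
Note that $\|\tilde N\|\le\lambda/5+1\le\lambda/4$.

(a) By \eqref{eq:G} and \eqref{eq:kkt},
\[
\alpha\|\Delta\|_F^2-\ip{\tilde N}\Delta\le\ip G\Delta=-\lambda\ip S{\Gamma-\Gamma^*}.
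\]
Since $\ip{S^*}{\Gamma-\Gamma^*}=\ip{S^*}\Delta$, this implies \eqref{eq:mono} with $(P',S')=(P^*,S^*)$ and $B=\tilde N-\lambda S^*$. Here $Q^{*\perp}S^*=0$ and $\|BQ^*\|_F\le2\lambda\sqrt{p+r}$, so Lemma~\ref{lem:compare} gives $\|\Delta\|_F\lesssim\lambda\sqrt r$. If $k=\rank Q_0$, then
\[
\tfrac\lambda2\sqrt k\le\lambda\|SQ_0\|_F\le\|GQ_0\|_F\le\tfrac14\|\Delta\|_F+\tfrac\lambda4\sqrt k .
\]
So $\rank Q=p+k\lesssim r$.

(b) By (a) and \eqref{eq:G}, both $\|\Delta\|$ and $\|G\|$ are $O(\lambda\sqrt r)$. Hence $\|\Delta u_i\|+\|Gu_i\|\lesssim\rho$. By \eqref{eq:uq}, $\Delta e_i=d_i+\Delta u_i$. With $D=\diag(Me_i)$, equation \eqref{eq:G} therefore gives
\begin{equation}\label{eq:row}
Gq_i=Ge_i-Gu_i=Dd_i-Ne_i+w,\qquad w:=D\Delta u_i-Gu_i-\xi_ie_i,\qquad\|w\|\lesssim\rho .
\end{equation}
Both $d_i$ and $q_i$ are orthogonal to the columns of $Z$, so by \eqref{eq:pair},
\[
d_i^\top Gq_i=-\lambda q_i^\top\Gamma Sq_i=-\lambda a_i^2 .
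\]
Take the inner product of \eqref{eq:row} with $d_i$ and use $D\succeq\alpha I$.

(c) By (b), $\|d_i\|\lesssim\rho+\|Ne_i\|$. By \eqref{eq:row}, $\lambda\|Sq_i\|\le\|Gq_i\|\lesssim\rho+\|Ne_i\|$. Finally,
\[
\|Qe_i\|\le\|u_i\|+\|Q_0q_i\|\le\|u_i\|+2\|Sq_i\|,
\]
and $\|u_i\|\lesssim\rho/\lambda$. \qed

\subsection{Proof of Lemma \ref{lem:loo}}
Fix $i$ and let $g=Ee_i$. Unprimed symbols refer to the solution for $E$, and primed symbols to the solution for $E^{(i)}$. Lemma~\ref{lem:det} applies to both. All columns of $E$ and $E^{(i)}$ have norm at most $\sqrt n$, and $E^{(i)}e_i=0$. Parts (a) and (c), with \eqref{eq:rho} and \eqref{eq:event}, give
\begin{equation}\label{eq:three}
\max_j\max\{\|Qe_j\|,\|Q'e_j\|\}\le\tfrac14,\qquad\|Q'e_i\|\lesssim\rho/\lambda,\qquad\|Q'g\|\lesssim\rho .
\end{equation}

Let $\delta=P-P'$ and $B=E-E^{(i)}=e_ig^\top+ge_i^\top$. By \eqref{eq:pair}, $Q^\perp\delta Q'^\perp=0$, so Lemma~\ref{lem:diag} gives $\sum_{j\ne k}\delta_{jk}^2\ge\frac34\|\delta\|_F^2$. We have $\tilde\psi''\ge\alpha$, and the diagonal terms of the surrogate are convex. Applying \eqref{eq:kkt} to both solutions, we obtain
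\[
\tfrac34\alpha\|\delta\|_F^2-\ip B\delta\le\ip{G-G'}\delta=-\lambda\ip{S-S'}{\Gamma-\Gamma'} .
\]
Since $\|B\|\le2\sqrt n\le\lambda/4$, Lemma~\ref{lem:compare} and \eqref{eq:three} give
\[
\lambda\big\||\Gamma|^{1/2}Q'^\perp\big\|_F^2=\lambda\Tr(Q'^\perp|\Gamma|)\lesssim\|BQ'\|_F^2\le\big(\|Q'g\|+\sqrt n\,\|Q'e_i\|\big)^2\lesssim\rho^2 .
\]
Now split $g$ along $Q'$. As $\|g\|\le\sqrt n\le\lambda$,
\[
d_i^\top g=d_i^\top Q'g+q_i^\top\Gamma Q'^\perp g\le\|d_i\|\,\|Q'g\|+a_i\big\||\Gamma|^{1/2}Q'^\perp\big\|_F\|g\|\lesssim\rho\big(\|d_i\|+\sqrt\lambda\,a_i\big).
\]
Lemma~\ref{lem:det}(b) becomes $\|d_i\|^2+\lambda a_i^2\lesssim\rho(\|d_i\|+\sqrt\lambda\,a_i)$, which proves the claim. \qed

\section{Proofs of Section \ref{sec:results}}

\subsection{Proof of Theorem \ref{thm:main}}
Work on the event \eqref{eq:event}, and let $P=ZHZ^\top+\Gamma$ be the solution for $E$.

\paragraph{Error bounds}
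The Frobenius bounds for $(H,\Gamma)$ follow from Lemma~\ref{lem:det}(a), because
\[
\underline c\,n^2\|H-H^*\|_F^2+\|\Gamma-\Gamma^*\|_F^2\le\|\Delta\|_F^2 .
\]
Let $X$ be either $\Gamma-\Gamma^*$ or $P-P^*$. In both cases $Xq_i=d_i$ and $\|X\|\lesssim\lambda\sqrt r$. Also $|q_i^\top\Gamma q_j|\le a_ia_j$. By Lemma~\ref{lem:loo} and \eqref{eq:uq},
\[
|X_{ij}|=\big|q_i^\top\Gamma q_j+u_i^\top d_j+d_i^\top u_j+u_i^\top Xu_j\big|
\lesssim\frac{\rho^2}\lambda+\rho\sqrt{\frac{\mu r}n}+\frac{\mu r}n\lambda\sqrt r\lesssim\frac{\lambda\mu r^2}n .
\]

\paragraph{Return to the original problem}
For $c_0$ small enough, this gives $\|P-P^*\|_\infty\le1$. Hence $\|P\|_\infty\le b$ and $G=\nabla L(P)$. For any feasible $\bar P=Z\bar HZ^\top+\bar\Gamma$, convexity and \eqref{eq:kkt} give
\[
f(\bar H,\bar\Gamma)\ge L(P)+\ip G{\bar P-P}+\lambda\ip S{\bar\Gamma}=L(P)+\lambda\ip S\Gamma=f(H,\Gamma).
\]
So $(H,\Gamma)$ solves \eqref{eq:cv}. If equality holds, then $\ip S{\bar\Gamma}=\|\bar\Gamma\|_*$, and $\bar P-P$ is diagonal because $\psi$ is strictly convex. Thus $\bar P$ is symmetric and $(\bar P,S)$ is a pair, so $Q^\perp(\bar P-P)=0$. Lemma~\ref{lem:diag} with $Q'=Q$ forces the diagonal matrix $\bar P-P$ to vanish. \qed

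\subsection{Proof of Proposition \ref{prop:scale}}
Let $\bar u,\bar v$ be the last columns of $U^*,V^*$. Consider the triples $\zeta=(0,xe_r^\top,ye_r^\top)$ with $x$ and $y$ orthogonal to the columns of $Z$ and $U^*$. They form a space of dimension $2(n-p-r)>n$. Since $U^*$ and $V^*$ have the same column space, these triples satisfy
\[
J\zeta=\sqrt{\smin/n}\,(x\bar v^\top+\bar uy^\top),\qquad J^\top J\zeta=(\smin/n)\,\zeta .
\]
In particular they are orthogonal to $\ker J$. The kernel of $\mathcal D$ consists of the triples that $J$ maps to diagonal matrices, so it contains $\ker J$ with codimension at most $n$. Hence some unit $\zeta$ of the above form is orthogonal to $\ker\mathcal D$, and
\[
\underline c_{D^*}\le\mathcal D(\zeta)\le\tfrac14\|J\zeta\|_F^2=\frac{\smin}{4n}.
\]
Next, $U^*=P^*V^*(\Sigma^*)^{-1}$ gives $\|U^*\|_{2,\infty}\le c_P\sqrt n/\smin\lesssim n^{-1/2}$. Finally, $r=\|U^*\|_F^2\lesssim1$. \qed

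\subsection{Proof of Theorem \ref{thm:FGH}}
By Proposition~\ref{prop:scale}, Assumption~\ref{as:inc} holds with a parameter $\mu_0$ such that $\mu_0r^2\lesssim1$. Theorem~\ref{thm:main}, applied with $\mu_0$, gives \eqref{eq:clean} for $\lambda\le c_1n$, where $c_1>0$ is a constant. For $\lambda>c_1n$, the crude bounds of Lemma~\ref{lem:large} give \eqref{eq:clean}. Since $\mu,r,\kappa\ge1$ and $\smin\asymp\smax\asymp n$, each right-hand side in \eqref{eq:FGH} is at least a constant times the corresponding one in \eqref{eq:clean}. \qed

\subsection{Proof of Remark \ref{rem:lower}}
Use the notation of the proof of Theorem~\ref{thm:main}. The claim is clear if $\Gamma=0$. Otherwise $\|S\|=1$. Put $K=Z(H-H^*)Z^\top$. By \eqref{eq:kkt} and \eqref{eq:G},
\[
0=\ip GK\ge\|K\|_F\big(\alpha\|K\|_F-\tfrac14\|\Gamma-\Gamma^*\|_F-\sqrt p\,\|\tilde N\|\big).
\]
So $\|K\|_F\lesssim\|\Gamma-\Gamma^*\|_F+\sqrt n$. Then \eqref{eq:G} gives $\lambda\le\|G\|\lesssim\|\Gamma-\Gamma^*\|_F+\sqrt n$, and $\sqrt n=o(\lambda)$. \qed

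\subsection{Proof of Theorem \ref{thm:mem}}
This is the perturbation argument of \citet{JKL}, with \eqref{eq:clean} as input. Put $\tau=\lambda/n$. Two probability vectors are at $\ell_1$ distance at most $2$, so we may assume that $\tau$ is below a small constant. Recall that $r\lesssim1$ and $\smin\asymp\smax\asymp n$.

\paragraph{Population quantities}
Write $\Gamma^*=U\Lambda U^\top$, with the $r$ nonzero eigenvalues ordered by magnitude, and $U=\Theta^*\Pi^*B$. Then
\[
W^*=B\Lambda B^\top,\qquad B^\top G_\theta B=r\|\theta^*\|^{-2}I,\qquad W^*G_\theta B=r\|\theta^*\|^{-2}B\Lambda .
\]
From $1\lesssim\smax/n\le\|\Gamma^*\|_\infty\le\theta^{*2}_{\max}\|W^*\|_\infty$ we get $\theta_i^*\asymp1$. Assumption~\ref{as:mem} now shows that $|\Lambda_{11}|-|\Lambda_{22}|\gtrsim n$ and that the singular values of $B$ have order $n^{-1/2}$. After a choice of sign, it also gives $B_{\ell1}>0$ and $B_{\ell1}\asymp U_{i1}\asymp n^{-1/2}$.

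The matrix $T=\diag(Be_1)^{-1}B$ has rows $(1,v_\ell^{*\top})$ and satisfies $\|T\|,\|T^{-1}\|\lesssim1$. Moreover,
\[
(1,r_i^{*\top})T^{-1}=\frac{\theta_i^*}{U_{i1}}\,\pi_i^{*\top}\diag(Be_1),\qquad|(T\Lambda T^\top)_{\ell\ell}|=B_{\ell1}^{-2}\asymp n .
\]
So step 3, applied to $(r_i^*,T,\Lambda/n)$, returns $\pi_i^*$. At this bounded input $T$ is well conditioned, and the arguments of the square roots and the normalizing sum have order one. Step 3 is therefore $O(1)$-Lipschitz on a neighborhood of constant radius.

\paragraph{Perturbation}
We use the following form of the theorem of \citet{DK}. Let $U_1$ and $\hat U_1$ hold equally many orthonormal eigenvectors of $\Gamma^*$ and $\hat\Gamma_c$. Suppose the eigenvalues for $U_1$ are at distance at least $\gamma$ from the eigenvalues of $\hat\Gamma_c$ outside $\hat U_1$. Then $\|\hat U_1O_1-U_1\|_F\le\sqrt2\|\hat\Gamma_c-\Gamma^*\|_F/\gamma$ for some orthogonal $O_1$.

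Apply this to the first column of $U$ and to the other $r-1$ columns. By Weyl's inequality, $\gamma\gtrsim n$ in both cases. We get an orthogonal $O=\diag(\pm1,O')$ such that $\tilde U=\hat UO$ and $\tilde\Lambda=O^\top\hat\Lambda O=\tilde U^\top\hat\Gamma_c\tilde U$ satisfy $\|\tilde U-U\|\lesssim\tau$ and $\|\tilde\Lambda-\Lambda\|\lesssim n\tau$. Now
\[
\tilde U-U=(\hat\Gamma_c-\Gamma^*)\tilde U\tilde\Lambda^{-1}+\Gamma^*(\tilde U\tilde\Lambda^{-1}-U\Lambda^{-1}).
\]
The rows of $\hat\Gamma_c-\Gamma^*$ have norm $O(\tau\sqrt n)$ by \eqref{eq:clean}, and those of $\Gamma^*$ have norm $O(\sqrt n)$. Hence $\|\tilde U-U\|_{2,\infty}\lesssim\tau/\sqrt n$.

The ratios formed from $\tilde U$ are $\pm O'^\top\hat r_i$, so these are within $O(\tau)$ of $r_i^*$. By efficiency, $\pm O'^\top\hat v_\ell$ is within $O(\tau)$ of $v_\ell^*$. The output of step 3 is unchanged if we use these aligned ratios and vertices and replace $\hat\Lambda$ by $\tilde\Lambda/n$. The Lipschitz bound completes the proof. \qed

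\section{Technical lemmas}
The first lemma handles the missing diagonal. FGH use a similar estimate on a tangent space.

\begin{lemma}\label{lem:diag}
Let $Q,Q'$ be orthogonal projections with $\|Qe_j\|,\|Q'e_j\|\le1/4$ for all $j$. If $Q^\perp XQ'^\perp=0$, then $\sum_jX_{jj}^2\le\frac14\|X\|_F^2$.
\end{lemma}
\begin{proof}
We have $X=QX+Q^\perp XQ'$, so $|X_{jj}|\le\frac14\|Xe_j\|+\frac14\|e_j^\top Q^\perp X\|$. Taking the $\ell_2$ norm over $j$ gives at most $\frac14\|X\|_F+\frac14\|Q^\perp X\|_F\le\frac12\|X\|_F$.
\end{proof}

The second lemma covers penalties so large that \eqref{eq:clean} no longer asserts consistency.

\begin{lemma}\label{lem:large}
Suppose Assumptions \ref{as:id}--\ref{as:design} hold, $\|E\|\lesssim\sqrt n$, $\lambda\ge c_1n$ for a constant $c_1>0$, and $n$ is sufficiently large. Then \eqref{eq:cv} has a solution, and every solution satisfies $\|\hat H_c-H^*\|_F\lesssim1$, $\|\hat\Gamma_c-\Gamma^*\|_F\lesssim n$ and $\|\hat\Gamma_c-\Gamma^*\|_\infty\lesssim1$.
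\end{lemma}
\begin{proof}
For any $K=ZHZ^\top=\PZ K\PZ$, \eqref{eq:basic} gives $\|K\|_\infty\lesssim\|K\|_F/n$. Since $\|P^*\|_F\le c_Pn$, it follows that $\|H^*\|_F\lesssim1$, $\|\Gamma^*\|_F\lesssim n$ and $\|\Gamma^*\|_\infty\lesssim1$. It suffices to prove the same three bounds for a solution.

The bound on $\|K\|_\infty$ also gives $\sum_{i\ne j}K_{ij}^2\ge\frac12\|K\|_F^2$, and hence $\sum_{i\ne j}|K_{ij}|\gtrsim n\|K\|_F$. Put $\beta=\min\{\psi'(-c_P),c_1/2\}$. Since $\psi(x)\ge\max\{x,0\}$, we have $\psi(x)-\psi'(P^*_{ij})x\ge\beta|x|$. Therefore, on the feasible set,
\[
f(H,\Gamma)\ge\beta\sum_{i\ne j}|K_{ij}|-\beta n\|\Gamma\|_F-\|E\|\big(\sqrt p\,\|K\|_F+\|\Gamma\|_*\big)+\lambda\|\Gamma\|_*\ge cn\big(\|K\|_F+\|\Gamma\|_*\big).
\]
So a solution exists. As $f(0,0)\le n^2$, every solution has $\|\hat H_c\|_F\lesssim1$ and $\|\hat\Gamma_c\|_*\lesssim n$.

Let $G$ be the gradient of $L$ at a solution. By optimality, $S=-\lambda^{-1}\PZp G\PZp$ satisfies $\|S\|\le1$ and $\ip S{\hat\Gamma_c}=\|\hat\Gamma_c\|_*$. For the compact singular value decomposition $\hat\Gamma_c=U\Sigma V^\top$, this gives $SV=U$ and $S^\top U=V$, so $\hat\Gamma_c=S\hat\Gamma_c^\top S$. The entries of $G$ lie in $[-1,1]$, so
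\[
\lambda\|Se_i\|\le\|Ge_i\|+\|G\|\,\|\PZ e_i\|\lesssim\sqrt n,
\]
and the same holds for $S^\top$. Hence $\|\hat\Gamma_c\|_\infty\lesssim n\lambda^{-2}\|\hat\Gamma_c\|\lesssim1$.
\end{proof}

\end{document}
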